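\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{propo}[theor]{\hspace{1cm}{\sc Proposition}}
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}
\newtheorem{exa}[theor]{\hspace{1cm}{\sc Example}}
\newtheorem{rem}[theor]{\hspace{1cm}{\sc Remark}}
\newtheorem{quest}[theor]{\hspace{1cm}{\sc Question}}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\K{\mathcal K}

\begin{document}

\begin{center}{\Large \sc An upper bound theorem for resultant polytopes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}

\section{Introduction}

Sparse resultants can have arbitrarily high degree and arbitrarily many variables. Nevertheless, Sturmfels \cite{St} showed that their Newton polytopes have only finitely many combinatorial types in each dimension. How many faces can such a polytope have?

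We answer this question in all dimensions up to an exponential factor: in dimension $d$, the maximal number of $k$-faces is $2^{d^2-d\log_2d+O(d)}$ for every $k<d$.

In dimension four, the first open case, we give the exact answer. It confirms the conjecture of Dickenstein, Emiris and Fisikopoulos \cite{DEF} that the maximal $f$-vector is $(22,66,66,22)$.

\subsection{Resultant polytopes}
A family $A=(A_1,\ldots,A_{n+1})$ of finite non-empty sets in $\Z^n$ is {\it essential} if, for all $j\leqslant n$, the Minkowski sum of any $j$ of these sets has affine dimension at least $j$.

\begin{defin}
Let $A$ be essential. Consider the tuples of Laurent polynomials with supports $A_1,\ldots,A_{n+1}$ that have a common root in $(\C^*)^n$. Their closure is an irreducible hypersurface, whose equation is the {\it sparse resultant}. Its Newton polytope $P_A$ is the {\it resultant polytope}.

We write $f_k(P)$ for the number of $k$-faces of a polytope $P$, and $\Phi_k(d)$ for the maximum of $f_k$ over all $d$-dimensional resultant polytopes.
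\end{defin}

Restricting to essential families loses no resultants, and for them we have (see \cite[Sections 1 and 6]{St})
\begin{equation}\label{eq:dim}
\dim P_A=1+\sum_i\big(|A_i|-2\big).
\end{equation}

\begin{exa}\label{exa:known}
1. The classical resultant of two polynomials of degrees $p$ and $q$ has a Newton polytope of dimension $p+q-1$ with $\binom{p+q}{p}$ vertices, as found by Gelfand, Kapranov and Zelevinsky \cite{GKZ}. This number is at most exponential in the dimension.

\vspace{1ex}

2. Sturmfels \cite[Section 6]{St} classified resultant polytopes up to dimension three. The largest one has the $f$-vector $(6,11,7)$. For arbitrary $d$, he obtained the bound $\Phi_0(d)\leqslant(3d-3)^{2d^2}$, whose logarithm has order $d^2\log d$.

\vspace{1ex}

3. Dimension four was singled out as an open case by Jensen and Yu \cite{JY}. Dickenstein, Emiris and Fisikopoulos \cite{DEF} found the $f$-vector $(22,66,66,22)$ by computer and conjectured that it is maximal. They proved this for ridges and facets, and bounded the numbers of vertices and edges by $28$ and $72$. The symmetry of the conjectured vector was left unexplained.
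\end{exa}

\begin{theor}[Proved in Section \ref{ss:main}]\label{th:main}
Let $d=r+1$. As $r\to\infty$, we have, uniformly in $0\leqslant k\leqslant r$,
$$
\big(1-o(1)\big)\binom rk\frac{2^{r^2-r}}{r!}\ \leqslant\ \Phi_k(d)\ \leqslant\ \big(1+o(1)\big)\binom rk\frac{2^{r^2}}{r!}.
$$
In particular, $\log_2\Phi_k(d)=d^2-d\log_2d+O(d)$.
\end{theor}

\begin{theor}[Proved in Section \ref{ss:four}]\label{th:four}
The $f$-vector of every four-dimensional resultant polytope is componentwise at most $(22,66,66,22)$, and this vector is attained.
\end{theor}

\subsection{A tropical interpretation}\label{ss:trop}
Both theorems come from a formula for the $f$-vector in terms of tropical systems with several roots.

A vector $\omega\in\R^A:=\prod_i\R^{A_i}$ defines the tropical polynomials
$$
\mathfrak f_i(x)=\max_{a\in A_i}\big(\omega_{i,a}+\langle a,x\rangle\big).
$$
A {\it root} of $\omega$ is a point $x\in\R^n$ at which each of these maxima is attained at least twice.

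We shall see that it suffices to consider {\it trinomial families}, which consist of $r=n+1$ sets $A_i=\{a_{i1},a_{i2},a_{i3}\}$. For them, $\dim P_A=r+1$.

\begin{defin}\label{def:types}
1. A {\it type} is a tuple $B=(B_1,\ldots,B_r)$ of subsets $B_i\subset\{1,2,3\}$ with $|B_i|\geqslant2$. Its {\it codimension} is $c(B)=1+\#\{i:|B_i|=3\}$. Types of codimension one are called {\it simple}.

2. A root $x$ has type $B$ if, for every $i$, the set $B_i$ indexes the terms of $\mathfrak f_i$ that are maximal at $x$.

3. We denote by $\K_A$ the collection of all sets $S$ of types such that some $\omega$ has a root of each type in $S$. It includes the empty set.
\end{defin}

\begin{theor}[Proved in Section \ref{ss:formula}]\label{th:formula}
For a generic trinomial family (Definition \ref{def:generic}), we have
\begin{equation}\label{eq:formula}
\sum_{k=0}^{r+1}f_k(P_A)\,q^k=\sum_{S\in\K_A}\ \prod_{B\in S}\Big(q^{c(B)}-(-1)^{c(B)}\Big).
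\end{equation}
\end{theor}

\begin{exa}
1. For two univariate trinomials, there are $9$, $6$ and $1$ types of codimensions $1$, $2$ and $3$. Exactly one pair of types occurs together, when the trinomials share both of their roots. The right hand side of (\ref{eq:formula}) is
$$
1+9(q+1)+6(q^2-1)+(q^3+1)+(q+1)^2=6+11q+7q^2+q^3.
$$

2. For three bivariate trinomials, it turns out to be $(18+T)(q+1)^3+q^4$, where $T$ counts the three-element members of $\K_A$. This explains the symmetry in Example \ref{exa:known}.3.
\end{exa}

\begin{rem}
The proof of (\ref{eq:formula}) is an Euler characteristic count in the style of Zaslavsky \cite{Za}, applied to the cones by which Jensen and Yu \cite{JY} describe the tropical resultant. To bound $|\K_A|$, we regard $s$ roots of $r$ trinomials as a single colorful configuration with $sr$ colors, and apply the bound on colorful simplicial depth from \cite{AB}. A related bound for square tropical systems is due to Bihan \cite{Bi}.

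For the lower bound, we find the hyperplane arrangement of threshold functions inside a tropical resultant. We then count its intersections with random sign matrices, following Zuev \cite{Zu} and Kahn, Koml\'os and Szemer\'edi \cite{KKS}.
\end{rem}

The two sides of Theorem \ref{th:main} differ by a factor of $2^r$, and we do not close this gap.

\begin{quest}
Is $\Phi_0(r+1)=2^{r^2-r+o(r)}/r!$?
\end{quest}

\section{The faces of a generic resultant polytope}

\subsection{Preliminaries}
Let $A$ be essential. Denote by $H_A\subset\R^A$ the set of all $\omega$ that have a root. Besides (\ref{eq:dim}), we use the following five results.

\begin{theor}[{\cite[Theorem 2.4]{JY}}]\label{th:JY}
The set $H_A$ is the tropical hypersurface of the resultant, that is, the union of the outer normal cones of the edges of $P_A$.
\end{theor}

\begin{theor}[{\cite[Section 1.2]{Es}}, see also \cite{DJS}]\label{th:MV}
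There is a positive multiple of $P_A$ whose support function, at every $\omega$ with positive coordinates, equals the mixed volume of the $n+1$ polytopes
$$
\operatorname{conv}\big\{(a,0),\,(a,\omega_{i,a}):a\in A_i\big\}\subset\R^{n+1}.
$$
\end{theor}

\begin{theor}[\cite{EGK}]\label{th:EGK}
If polytopes $Q_\nu$ converge to a polytope $Q$ in the Hausdorff metric, then $f_k(Q_\nu)\geqslant f_k(Q)$ for all $k$ and all large $\nu$.
\end{theor}

\begin{theor}[{a special case of \cite[Theorem 1.2]{AB}}]\label{th:colorful}
Consider $D+1$ triples of distinct vectors in $\R^D$, each with sum zero. Assume that any $D$ vectors from different triples are linearly independent. Then there are at most $1+2^{D+1}$ ways to choose one vector from each triple so that their convex hull contains the origin.
\end{theor}

\begin{theor}[\cite{KKS}]\label{th:KKS}
The proportion $p_r$ of singular matrices among $r\times r$ matrices with entries $\pm1$ tends to zero exponentially in $r$.
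\end{theor}

\subsection{Reduction to trinomials}
Multiplying all points of $A$ by a positive integer changes neither the resultant nor $H_A$. So we may, and will, allow the points to lie in $\Q^n$.

The principle that generic supports maximize the $f$-vector is due to \cite{DEF}. We need it in the following form.

\begin{lemma}\label{l:perturb}
If a rational family $A'$ is obtained from an essential family $A$ by a sufficiently small perturbation of its points, then $A'$ is essential, and $f_k(P_{A'})\geqslant f_k(P_A)$ for all $k$.
\end{lemma}

\begin{proof}
Being essential is an open condition. Rescale the resultant polytopes as in Theorem \ref{th:MV}. At a positive $\omega$, their support function $h$ depends continuously on the family, since mixed volume is continuous. The resultant is homogeneous, so $h(\omega+t\mathbf 1)=h(\omega)+th(\mathbf 1)$, and continuity holds at every $\omega$. Pointwise convergence of support functions implies Hausdorff convergence, so Theorem \ref{th:EGK} applies.
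\end{proof}

\begin{lemma}\label{l:trinomial}
For every resultant polytope $P$ of dimension $r+1\geqslant3$, there is an essential family $A$ of $r$ trinomials with $f_k(P_A)\geqslant f_k(P)$ for all $k$.
\end{lemma}

\begin{proof}
The set $H_A$ is invariant under translations by the space
$$
\Lambda_A=\{\omega:\ \omega_{i,a}=\lambda_i+\langle a,x\rangle\text{ for some }\lambda\in\R^{n+1},\ x\in\R^n\}.
$$
By Theorem \ref{th:JY}, the components of its complement are the open normal cones of the vertices of $P_A$. Suppose that a subspace $V$ satisfies $V+\Lambda_A=\R^A$, and that $(V,H_A\cap V)$ is linearly isomorphic to $(\R^{A'},H_{A'})$ for an essential $A'$. Then $P_A$ and $P_{A'}$ have the same face lattice. We apply this in two ways.

First, suppose that $|A_i|\geqslant4$, and write $A_i=C\sqcup C'$ with $|C|=2$. Add a variable $y$, and replace $A_i$ with the two sets $C\cup\{e_{n+1}\}$ and $C'\cup\{e_{n+1}\}$ in $\Q^{n+1}$. The new family is essential. Indeed, adding one new set to a sum of old ones raises its dimension by at least one, and replacing $A_i$ in a sum by both new sets raises it by exactly one.

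Let $V$ be the subspace on which the two new coefficients vanish. The new polynomials are then $\max(\mathfrak g,y)$ and $\max(\mathfrak g',y)$, where $\mathfrak f_i=\max(\mathfrak g,\mathfrak g')$. For a given $x$, they have a common root $y$ if and only if the maximum in $\mathfrak f_i(x)$ is attained twice; in that case $y=\min(\mathfrak g(x),\mathfrak g'(x))$ works. So the face lattice does not change. Repeating this, we arrive at a family of trinomials and binomials. By (\ref{eq:dim}), it has $r$ trinomials.

Second, we remove the binomials, as in \cite[Section 6]{St}. Their $n+1-r$ direction vectors are linearly independent, so the quotient of $\Q^n$ by their span has dimension $r-1\geqslant1$. By Lemma \ref{l:perturb}, we may assume that the points of each trinomial remain distinct in this quotient. The images of the trinomials form an essential family $A'$. Let $V$ be the subspace on which all coefficients of the binomials vanish. Then $V+\Lambda_A=\R^A$ and $H_A\cap V=H_{A'}$.
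\end{proof}

\subsection{Cast of characters}
From now on, $A$ is a trinomial family. The following objects make sense for real points $a_{ij}$ as well:

\begin{itemize}
\item[--] the integers $r\geqslant2$, $n=r-1$ and $d=r+1$;
\item[--] the terms $\ell_{ij}(x)=\omega_{ij}+\langle a_{ij},x\rangle$, where $\omega\in\R^{3r}$;
\item[--] the set $S(\omega)$ of the types of all roots of $\omega$;
\item[--] the set $\sigma_B$ of all $\omega$ that have a root of type $B$;
\item[--] the {\it equations of type} $B$, namely $\ell_{ij}(x)=\ell_{ij'}(x)$ for all $i$ and $j,j'\in B_i$, and the space $L_B$ of all $\omega$ for which they have a solution $x$;
\item[--] for a set $S$ of types, $\sigma_S=\bigcap_{B\in S}\sigma_B$, $L_S=\bigcap_{B\in S}L_B$ and $c(S)=\sum_{B\in S}c(B)$;
\item[--] the space $\Lambda=\Lambda_A$, the quotient $U=\R^{3r}/\Lambda$, and the images $b_{ij}\in U$ of the negatives of the coordinate vectors.
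\end{itemize}

Thus $\K_A=\{S:\sigma_S\ne\varnothing\}$, and $b_{i1}+b_{i2}+b_{i3}=0$ for every $i$. Adding an element of $\Lambda$ to $\omega$, we can move a given root to the origin and make all $\mathfrak f_i$ vanish there. Therefore, as in \cite[Theorem 2.9]{JY},
\begin{equation}\label{eq:cone}
\sigma_B/\Lambda=\sum_i\sum_{j\notin B_i}\R_{>0}\,b_{ij}.
\end{equation}
In particular, the closure $\overline\sigma_E$ is the union of the $\sigma_B$ over all $B\supset E$, where inclusion of types is componentwise.

\subsection{Generic families are dense}

\begin{defin}\label{def:generic}
A trinomial family is {\it generic} if it has the following properties:
\begin{itemize}
\item[(G1)] any $n$ vectors $a_{ij}-a_{ij'}$, $j\ne j'$, taken from $n$ different trinomials are linearly independent;
\item[(G2)] the roots of every $\omega$ are affinely independent;
\item[(G3)] for every $S\in\K_A$, the space $L_S$ has codimension $c(S)$.
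\end{itemize}
\end{defin}

Under (G1), the family is essential and $\dim U=d$. Moreover, for $\omega\in L_B$, the equations of type $B$ have a unique solution, which depends linearly on $\omega$. So distinct roots have distinct types, and $\sigma_S$ is an open convex polyhedral cone in $L_S$.

\begin{propo}\label{p:dense}
The generic families contain an open dense subset of $(\R^n)^{3r}$. In particular, rational generic families are dense.
\end{propo}

\begin{proof}
We show that all three properties hold outside a semialgebraic set of dimension less than $N=3rn$. For (G1), this is clear.

Suppose that (G2) fails. Choose a minimal affinely dependent set of roots $x_1,\ldots,x_s$ of some $\omega$, so that $s\geqslant3$, and choose simple types $E^1,\ldots,E^s$ contained in their types. There are finitely many possible lists $E^1,\ldots,E^s$, and we fix one. Let $Z$ be the set of all $(A,\omega,x_1,\ldots,x_s)$ such that the $x_k$ form a minimal affinely dependent set and each $x_k$ solves the equations of type $E^k$. Let $t$ be the number of indices $i$ with $E^1_i=\dots=E^s_i$.

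The tuples $(x_k)$ form a set of dimension $(s-1)n+s-2$. For a fixed tuple, the $i$-th trinomial imposes $s$ linear equations on the affine functions $\ell_{i1},\ell_{i2},\ell_{i3}$. The $k$-th equation is $\operatorname{ev}_{x_k}\otimes\,u_k$, where $u_k=e_j-e_{j'}\in\R^3$ for $E^k_i=\{j,j'\}$. The evaluations satisfy a unique linear relation $\sum\lambda_k\operatorname{ev}_{x_k}=0$, in which all $\lambda_k\ne0$. Hence a relation $\sum\mu_k\operatorname{ev}_{x_k}\otimes\,u_k=0$ means that $\mu_ku_k=\lambda_ku$ for some $u\in\R^3$ and all $k$. So the $s$ equations have rank $s-1$ if all $E^k_i$ coincide, and rank $s$ otherwise. We obtain
$$
\dim Z=\big((s-1)n+s-2\big)+(N+3r)-(sr-t)=N+2n+1+t.
$$

On the other hand, every non-empty fiber of the projection of $Z$ to the space of families has dimension at least $r+n+t+1=2n+2+t$. Indeed, we can independently add a constant to each trinomial, translate the whole system, change the unused coefficient in each of the $t$ distinguished trinomials, and rescale $(\omega,x_1,\ldots,x_s)$. The rescaling is independent of the other operations because $x_1\ne x_2$. So the image of $Z$ has dimension less than $N$.

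To treat (G3), fix a set $S=\{B^1,\ldots,B^s\}$. Requiring each $x_k$ to solve the equations of type $B^k$ gives a system $\Psi(A,\omega,x)=0$ of $sn+c(S)$ equations. If $x=(x_1,\ldots,x_s)$ is affinely independent, then $\Psi$ is linear and onto as a function of $(A,\omega)$, since the values $\ell_{ij}(x_k)$ can be prescribed arbitrarily. By Sard's theorem, for $A$ outside a semialgebraic set of smaller dimension, the map $\Psi(A,\cdot,\cdot)$ is a submersion at each of its zeros with affinely independent $x$.

Let such an $A$ satisfy (G1) and (G2), and let $S\in\K_A$. Then there is a zero of this kind. The map $\Psi(A,\cdot,\cdot)$ is linear, so it is onto, and its kernel has dimension $3r-c(S)$. By (G1), this kernel projects isomorphically onto $L_S$.
\end{proof}

\begin{rem}\label{r:top}
Let $A$ be generic, and let $B^*$ be the unique type of codimension $d$. Then $\sigma_{B^*}=\Lambda$. Every $S\in\K_A$ has $c(S)\leqslant d$, because $L_S\supset\Lambda$. If equality holds, then $\sigma_S\subset\Lambda$, so $S\cup\{B^*\}\in\K_A$, and hence $S=\{B^*\}$. Thus all other members of $\K_A$ satisfy $c(S)\leqslant r$.
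\end{rem}

To construct generic families with large $\K_A$, we use the following observation.

\begin{lemma}\label{l:stable}
Let $A$ satisfy {\rm(G1)}, and let $S\in\K_A$ consist of simple types $E$ whose hyperplanes $L_E$ are linearly independent. Then $S\in\K_{A'}$ for all $A'$ close to $A$.
\end{lemma}

\begin{proof}
By (G1), the hyperplanes $L_E$ depend continuously on the family. By independence, so does $L_S$. Hence a point of $\sigma_S$ can be moved continuously with the family so that it stays in $L_S$. The solutions of the equations of the types $E\in S$ also move continuously, so the strict inequalities defining $\sigma_S$ persist.
\end{proof}

\subsection{The proof of Theorem \ref{th:formula}}\label{ss:formula}
Let $A$ be rational and generic.

\begin{lemma}\label{l:dimface}
The face $F$ of $P_A$ on which $\omega$ attains its maximum has dimension $c(S(\omega))$.
\end{lemma}

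\begin{proof}
Near $\omega$, the set $H_A$ is the union of the normal cones of the edges of $F$. It is also the union of the cones $\overline\sigma_E$, where $E$ runs over the simple types contained in some $B\in S(\omega)$. Both collections consist of convex cones of codimension one containing $\omega$, so they span the same set of hyperplanes. By the first description, the intersection of these hyperplanes has codimension $\dim F$.

By the second description, this intersection is $L_{S(\omega)}$. Indeed, suppose that a vector lies in $L_E$ for all simple $E\subset B$. If two such types differ in one trinomial, their equations have the same solution by (G1). Hence all of them have the same solution, and the vector lies in $L_B$. It remains to apply (G3).
\end{proof}

Let $\chi$ be $(-1)^{3r}$ times the Euler characteristic with compact support on $\R^{3r}$. It is additive, and equals $(-1)^c$ on a non-empty relatively open convex polyhedron of codimension $c$. We integrate the identity
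$$
(-q)^{c(S(\omega))}=\sum_{S\subset S(\omega)}\ \prod_{B\in S}\Big((-q)^{c(B)}-1\Big)
$$
over $\omega$ with respect to $\chi$.

By Lemma \ref{l:dimface}, the left hand side equals $(-q)^k$ on the relatively open normal cone of each $k$-face. This cone has codimension $k$, so the integral is $\sum_k f_k(P_A)q^k$. On the right, the term indexed by $S$ is supported on $\sigma_S$. For $S\in\K_A$, we have $\chi(\sigma_S)=(-1)^{c(S)}$ by (G3). This gives (\ref{eq:formula}). $\hfill\square$

\subsection{The proof of Theorem \ref{th:main}}\label{ss:main}
Let $A$ be generic and $s\geqslant2$. Denote by $U_s$ the quotient of $U^s$ by its diagonal, and by $b^k_{ij}\in U_s$ the image of $b_{ij}$ placed in the $k$-th factor. These vectors form $sr$ triples with sum zero, indexed by the pairs $(k,i)$.

We say that a list of types $(B^1,\ldots,B^s)$ {\it selects} the vectors $b^k_{ij}$ with $j\notin B^k_i$. It selects at most one vector from each triple, and it is determined by its selection.

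\begin{lemma}\label{l:select}
If $B^1,\ldots,B^s$ are distinct and form a set $S\in\K_A$, then the selected vectors span $U_s$ and satisfy a linear relation with all coefficients positive. In particular, their convex hull contains the origin in its interior.
\end{lemma}

\begin{proof}
Take $\omega\in\sigma_S$. Expanding it by (\ref{eq:cone}) in each of the $s$ factors gives the relation. The selected vectors span the image of the map $\bigoplus_kL_{B^k}/\Lambda\to U_s$. Its source has dimension $sd-c(S)$. Its kernel is isomorphic to $L_S/\Lambda$, which has dimension $d-c(S)$ by (G3). So the image has dimension $(s-1)d=\dim U_s$.
\end{proof}

Set $M_r=2^{r^2}/r!$.

\begin{propo}\label{p:count}
For a generic family, we have
$$
|\K_A|\leqslant 2+M_r\sum_{j=0}^{r-1}\Big(\frac{4r^3}{2^r}\Big)^j.
$$
\end{propo}

\begin{proof}
Let $\kappa_s$ be the number of $s$-element members of $\K_A$. Then $\kappa_0=1$, and $\kappa_s=0$ for $s>r$ by (G2). We claim that, for $1\leqslant s\leqslant r$ and $j=r-s$,
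\begin{equation}\label{eq:kappa}
s!\,\kappa_s\leqslant\binom{sr}{j}\,4^j\,\big(1+2^{sr-j}\big).
\end{equation}
For $s=1$, this holds because there are $4^r$ types.

Let $s\geqslant2$ and $D=\dim U_s$, so that $D+1=sr-j$. Perturb the $sr$ triples, keeping their sums zero, so that all vectors become distinct and any $D$ vectors from different triples become independent. If the perturbation is small, then each of the $s!\,\kappa_s$ selections from Lemma \ref{l:select} still contains the origin in its convex hull. By Carath\'eodory's theorem, the same is true for some $D+1$ of its vectors.

There are $\binom{sr}{j}$ ways to choose the $D+1$ triples containing these vectors. By Theorem \ref{th:colorful}, there are then at most $1+2^{D+1}$ ways to choose the vectors. From each of the remaining $j$ triples, the selection takes one of three vectors or none. This proves (\ref{eq:kappa}).

For $j=0$, we get $\kappa_r\leqslant M_r+1$. For $j\geqslant1$, we use the inequalities $1/s!\leqslant r^j/r!$, $\binom{sr}{j}\leqslant r^{2j}$ and $1+2^{sr-j}\leqslant2^{r^2-jr}$. They give $\kappa_s\leqslant M_r(4r^3/2^r)^j$.
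\end{proof}

{\it Proof of the upper bound.} By Lemmas \ref{l:trinomial} and \ref{l:perturb} and Proposition \ref{p:dense}, it suffices to consider a generic trinomial family.

Let $k\leqslant r$. In the term of (\ref{eq:formula}) indexed by $S$, the absolute value of the coefficient of $q^k$ is at most the number of subsets $S'\subset S$ with $c(S')=k$. If $S\ne\{B^*\}$, then by Remark \ref{r:top} we can assign disjoint $c(B)$-element subsets of $\{1,\ldots,r\}$ to the types $B\in S$. So this number is at most $\binom rk$. For $S=\{B^*\}$, the same bound is obvious. Therefore
$$
f_k(P_A)\leqslant\binom rk|\K_A|\leqslant\big(1+o(1)\big)\binom rkM_r. \eqno\square
$$

{\it Proof of the lower bound.} In the lattice $\Z^r/\Z(1,\ldots,1)$, take the family $A^\circ$ with $A^\circ_i=\{-e_i,0,e_i\}$. It satisfies (G1). The variable $x$ runs over the hyperplane $\sum x_i=0$ in $\R^r$. Up to an additive constant, the $i$-th trinomial is uniquely written as
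$$
\max\big(-(x_i-z_i)-w_i,\ 0,\ (x_i-z_i)-w_i\big).
$$
For $\varepsilon\in\{\pm1\}^r$, let $E(\varepsilon)$ be the simple type that consists of the points $0$ and $\varepsilon_ie_i$ in each $A^\circ_i$. A point $x$ is a root of this type if and only if $w_i>0$ and $x_i=z_i+\varepsilon_iw_i$ for all $i$. Setting $t=-\sum z_i$, we obtain
$$
\sigma_{E(\varepsilon)}=\{w_1>0,\ \ldots,\ w_r>0,\ \ \langle\varepsilon,w\rangle=t\}.
$$

Call an $r\times r$ sign matrix $G$ {\it good} if it is invertible and $G^{-1}\mathbf 1$ has no zero coordinates. By Cramer's rule, this means that $G$ is invertible and remains so when any one column is replaced by $\mathbf 1$. Each of these $r+1$ conditions fails for a proportion $p_r$ of all matrices, as one sees by changing the signs of rows. So there are $(1-o(1))2^{r^2}$ good matrices, by Theorem \ref{th:KKS}.

Changing the sign of a column of $G$ changes the sign of the corresponding coordinate of $G^{-1}\mathbf 1$. Hence, for a proportion $2^{1-r}$ of the good matrices, all coordinates of $G^{-1}\mathbf 1$ have the same sign. For such a matrix, one of the points $(w,t)=\pm(G^{-1}\mathbf 1,1)$ lies in $\sigma_{E(\varepsilon)}$ for every row $\varepsilon$, and the $r$ hyperplanes $L_{E(\varepsilon)}$ are independent. Each set of rows comes from $r!$ matrices. By Lemma \ref{l:stable} and Proposition \ref{p:dense}, there is a rational generic family $A$ such that $\K_A$ has at least $(2-o(1))2^{-r}M_r$ members consisting of $r$ simple types.

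For such a member $S$, the cone $\sigma_S/\Lambda$ is a ray in $U$. By Remark \ref{r:top}, we have $S(\omega)=S$ on it. So these rays are distinct, and near a point of each of them $H_A$ is a union of $r$ independent hyperplanes.

Choose an affine hyperplane in $U$ that misses the origin and meets at least half of these rays. The normal fan of $P_A$ cuts it into convex cells, and each cell of codimension $k$ comes from a different $k$-face. At the point $p$ cut out by one of our rays, this subdivision looks like the coordinate subdivision of $\R^r$.

Take a generic linear function on the hyperplane. It increases along exactly $r$ of the $2r$ edges at $p$. Any $r-k$ of these edges span a cell of codimension $k$, and by convexity $p$ is the unique minimum of the function on that cell. Different points $p$ therefore give different cells, so
$$
f_k(P_A)\geqslant\big(1-o(1)\big)\binom rk2^{-r}M_r. \eqno\square
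$$

\section{Four-dimensional resultant polytopes revisited}

In this section, $A$ is a rational generic family of three trinomials in two variables. We call the index $i$ of a trinomial its {\it color}. We first list the two-element members of $\K_A$, which gives the $f$-vector up to one unknown number $T$. Then we find the maximum of $T$.

\subsection{Pairs of roots}
Let $x\ne x'$ be roots of $\omega$, of types $B$ and $B'$, and let $v=x-x'$. Fix a color $i$, and write
$$
y_j=\langle a_{ij},v\rangle,\qquad s_j=\mathfrak f_i(x)-\ell_{ij}(x),\qquad s'_j=\mathfrak f_i(x')-\ell_{ij}(x').
$$
The vectors $s,s'\in\R^3$ are non-negative, each has at most one non-zero entry, and
\begin{equation}\label{eq:slack}
s'_j-s_j=y_j+\mathrm{const}.
\end{equation}
Conversely, suppose that we are given $v\ne0$ and such a solution $(s,s')$ for each color. Taking $\omega_{ij}=-s_j$, we obtain a system with the roots $x=0$ and $x'=-v$.

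The vector $s'-s$ has at most one positive and at most one negative entry, so a repeated entry must be zero. This leaves the following solutions.

\begin{itemize}
\item[(P1)] If the $y_j$ are distinct, the solution is unique. The set $B_i$ omits the index of the smallest $y_j$, and $B'_i$ omits the index of the largest.
\item[(P2)] If two of the numbers are equal and the third one, $y_j$, is larger, then $B'_i$ omits $j$, while $B_i$ either omits $j$ or equals $\{1,2,3\}$. Both cases occur. If $y_j$ is smaller, the roles of $B$ and $B'$ are exchanged.
\end{itemize}

The three numbers $y_j$ cannot be equal for any $v\ne0$. Otherwise the solution $s=s'=0$ would give two roots with $c(B)+c(B')\geqslant4$, contrary to Remark \ref{r:top}. So each $A_i$ is a non-degenerate triangle.

\begin{defin}
The {\it sector} $N_{ij}\subset\R^2$ is the open angle of all $v$ for which $y_j$ is smaller than the two other numbers. The three rays separating these sectors are the {\it walls} of color $i$.
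\end{defin}

Each sector has angle less than $\pi$, so the walls of one color positively span the plane. By (G1), the nine walls lie on nine different lines.

\begin{propo}\label{p:fvector}
Let $T$ be the number of three-element members of $\K_A$. Then the $f$-vector of $P_A$ equals $(18+T)\cdot(1,3,3,1)$.
\end{propo}

\begin{proof}
The nine lines split $\R^2\setminus0$ into $18$ open angles and $18$ rays. By (P1), the vectors $v$ in one angle give one ordered pair of simple types. By (P1) and (P2), the vectors on one ray give one ordered pair of simple types, and one ordered pair in which the codimensions are $1$ and $2$.

All these ordered pairs are different. Indeed, for every color, the pair $(B_i,B'_i)$ determines either the order of the three numbers $y_j$ or a line containing $v$, and the latter happens for at most one color.

So $\K_A$ contains $18$ pairs of codimensions $(1,1)$ and $9$ pairs of codimensions $(1,2)$. By Remark \ref{r:top}, its larger members consist of three simple types. The numbers of types of codimensions $1,2,3,4$ are $27,27,9,1$. Thus the right hand side of (\ref{eq:formula}) equals
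\begin{multline*}
1+27(q+1)+27(q^2-1)+9(q^3+1)+(q^4-1)\\
+18(q+1)^2+9(q+1)(q^2-1)+T(q+1)^3=(18+T)(q+1)^3+q^4.\qedhere
\end{multline*}
\end{proof}

\subsection{Triples of roots}
Given Proposition \ref{p:fvector}, the next statement is equivalent to the bound of $22$ facets from \cite{DEF}. We include a direct proof, so that Theorem \ref{th:four} does not depend on that paper.

\begin{propo}\label{p:T}
We have $T\leqslant4$.
\end{propo}

We call the three-element members of $\K_A$ {\it triples}. For each triple, fix $\omega$ with roots $x_1,x_2,x_3$ of these types. By (G2), the roots form a non-degenerate triangle. Let $o_i(x_k)$ be the index omitted by the type of $x_k$ in color $i$.

For $\{k,l,m\}=\{1,2,3\}$, let $I_k$ be the closed angle spanned by $x_k-x_l$ and $x_k-x_m$, with the origin removed. The six angles $\pm I_k$ tile the punctured plane, and $I_1,I_2,I_3$ are disjoint. We say that the color $i$ is {\it attached} to $x_k$ if a boundary ray of $I_k$ is a wall of color $i$.

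\begin{lemma}\label{l:attached}
1. If $i$ is not attached to $x_k$, then $I_k\subset N_{i,o_i(x_k)}$.

2. A color $i$ is attached to at most one root. If it is attached to none, then the three indices $o_i(x_k)$ are distinct. If it is attached to $x_k$, then these indices take exactly two values, and $o_i(x_k)$ is the repeated one. In that case $I_k$ contains the sector with the unused index and its two walls, but not the third wall of color $i$.
\end{lemma}

\begin{proof}
By (P1) and (P2), we have $o_i(x_k)=o_i(x_l)$ if and only if one of the vectors $\pm(x_k-x_l)$ spans a wall of color $i$. If the three indices are distinct, then $i$ is not attached to any root, and the inclusions in part 1 follow from (P1). If all three were equal, then the roots would be collinear by (P2).

In the remaining case, we may assume that $o_i(x_k)=o_i(x_l)=1$ and $o_i(x_m)=2$, and that $x_k-x_l$ spans a wall. Then $i$ is attached to $x_k$ only. We have $y_2=y_3<y_1$ at $x_k-x_l$, and $y_1<y_3<y_2$ at $x_k-x_m$. So the segment between these vectors crosses the wall $y_1=y_3<y_2$. Hence $I_k$ contains $N_{i3}$ and both of its walls.

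The third wall lies in $-N_{i3}$, which is in the interior of $-I_k$. Thus $I_l$ and $I_m$ contain no walls of color $i$. Each of them therefore lies in one sector, which is identified by applying (P1) to $x_l$ and $x_m$.
\end{proof}

Reading the colors of the nine walls around the origin, we obtain a cyclic word $W$ in which each letter occurs three times. No letter occurs three times in a row, since the walls of another color cannot all lie in one sector.

We call a triple {\it special} if two colors are attached to the same root, and {\it ordinary} otherwise. A {\it special factor} of $W$ is an occurrence of four consecutive letters $\alpha\alpha\beta\beta$ or $\alpha\beta\alpha\beta$ with $\alpha\ne\beta$.

\begin{lemma}\label{l:special}
The number of special triples is at most the number of special factors, which is at most three.
\end{lemma}

\begin{proof}
Let the colors $\alpha$ and $\beta$ be attached to $x_k$. The two boundary rays of $I_k$ are then walls of colors $\alpha$ and $\beta$. By Lemma \ref{l:attached}, the angle $I_k$ contains two walls of each of these colors and no other walls. So its walls form a special factor.

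This factor determines the directions of $x_k-x_l$ and $x_k-x_m$. For each color $i$, at least one of these directions falls under (P1), and so determines $o_i$ at both ends of that side of the triangle. The other direction then determines the remaining index, by (P1) or (P2). Hence the factor determines the triple.

If no two special factors use the same pair of letters, there are at most three of them. Otherwise, two such factors overlap. Their union cannot have length six, as the third letter $\gamma$ would then occur three times in a row. So they are shifted by one position, which forces their union to be $\alpha\beta\alpha\beta\alpha$. The other four letters are $\beta,\gamma,\gamma,\gamma$ in some order, and there are no further special factors.
\end{proof}

A {\it splitting} of $W$ is a decomposition into three blocks of consecutive letters, each containing every letter once. There are at most three splittings. A splitting has three {\it cuts}, which we identify with open angles between consecutive walls. A cut is {\it double} if its two walls have the same color. Different double cuts have different colors, since no letter occurs three times in a row.

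Every ordinary triple defines a splitting. Indeed, choose $v_k\in I_k$ for each $k$; if a color is attached to $x_k$, choose $v_k$ in the sector of this color that lies inside $I_k$. By Lemma \ref{l:attached}, the three vectors lie in three different sectors of each color. So they lie in the three cuts of a splitting. If $i$ is attached to $x_k$, then the cut containing $v_k$ is double and has color $i$.

\begin{lemma}\label{l:ordinary}
A splitting with $\delta$ double cuts comes from at most four ordinary triples. If $\delta\leqslant1$, it comes from at most $1+\delta$ of them.
\end{lemma}

\begin{proof}
Number the cuts by $1,2,3$. Number the points of each $A_i$ so that $N_{ik}$ contains the $k$-th cut, and the roots of each triple so that $v_k$ lies in the $k$-th cut. Then $o_i(x_k)=k$ unless $i$ is attached to $x_k$.

Encode the triple by a map $\varphi\colon\{1,2,3\}\to\{1,2,3\}$. If the $k$-th cut is double of color $i$, put $\varphi(k)=o_i(x_k)$. Otherwise put $\varphi(k)=k$. This map determines the triple. The maps that occur obey three restrictions.

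\vspace{1ex}

(R1) {\it No three of the maps agree outside a single point.}

(R2) {\it For $k\ne l$, the four maps that differ from the identity only at $k$, or only at $l$, do not all occur.}

(R3) {\it For every pair $\{k,l\}$ with complement $\{m\}$, either all the maps satisfy}
$$
\varphi(k)=k\ \text{ or }\ \varphi(l)=l,\leqno(+)
$$
{\it or all the maps satisfy}
$$
\varphi(k)=m\ \text{ or }\ \varphi(l)=m.\leqno(-)
$$

To prove (R1) and (R2), we use Lemma \ref{l:select}. A triple selects nine vectors in the eight-dimensional space $U_3$. Any eight of them form a basis, in which the ninth has negative coordinates. The three values of $\varphi(k)$ at a double cut of color $i$ correspond to the vectors $b^k_{i1},b^k_{i2},b^k_{i3}$. Their sum is zero, so they cannot all have negative coordinates in the same basis. This proves (R1).

Suppose that the four maps in (R2) occur. Their selections share a set $C$ of seven vectors. Let $p$ and $p'$ be the vectors corresponding to $\varphi(k)=k$ and to $\varphi(l)=l$. The two alternatives to $p$ have negative coordinates in the basis $C\cup\{p'\}$, and their sum is $-p$. So $p$ is a combination of $C\cup\{p'\}$ with positive coefficients. Likewise, $p'$ is a combination of $C\cup\{p\}$ with positive coefficients. Substituting the first expression into the second gives a non-trivial relation in the basis $C\cup\{p'\}$. This proves (R2).

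In (R3), the condition $(+)$ is automatic unless both cuts are double. Let their colors be $\alpha$ and $\beta$ respectively, and put $v=x_k-x_l$. The color $\beta$ is not attached to $x_k$, so $v\in N_{\beta k}$. Consider the linear forms
$$
X(v)=\langle a_{\alpha m}-a_{\alpha k},v\rangle,\qquad Y(v)=\langle a_{\beta l}-a_{\beta m},v\rangle.
$$
By (P1) and (P2), the number $X(v)$ is positive, zero or negative according as $\varphi(k)$ equals $k$, $l$ or $m$. Similarly, $Y(v)$ is positive, zero or negative according as $\varphi(l)$ equals $l$, $k$ or $m$.

Now rotate a vector through $N_{\beta k}$, from the wall shared with $N_{\beta l}$ to the wall shared with $N_{\beta m}$. A linear form changes its sign at most once on the way. The form $Y$ passes from negative to positive values. The form $X$ passes from positive to negative values at the wall between $N_{\alpha k}$ and $N_{\alpha m}$, which lies in $N_{\beta k}$ because the $k$-th cut is $N_{\alpha k}$ itself. By (G1), the two changes happen on different rays. If $Y$ changes first, then one of the forms is positive at every point of $N_{\beta k}$, and $(+)$ holds. If $X$ changes first, then one of them is negative at every point, and $(-)$ holds. This proves (R3).

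\vspace{1ex}

For $\delta\leqslant1$, the lemma follows from (R1). In general, label each pair by a sign as in (R3), and consider three cases.

{\it All pairs are positive.} Then each map differs from the identity at no more than one point. If the identity occurs, then (R1) allows at most $1+3$ maps. Otherwise, (R2) allows at most $2+1+1$.

{\it Exactly one pair, say $\{1,2\}$, is negative.} Then $\varphi(1)=3$ or $\varphi(2)=3$, and the positive pairs force $\varphi(3)=3$. There are five such maps. By (R1), the three with $\varphi(1)=3$ do not all occur.

{\it At least two pairs, say $\{1,3\}$ and $\{2,3\}$, are negative.} Then $\varphi(1)\ne2$ forces $\varphi(3)=2$ and $\varphi(2)=1$. Likewise, $\varphi(2)\ne1$ forces $\varphi(3)=1$ and $\varphi(1)=2$. Whatever its sign, the condition for $\{1,2\}$ says that $\varphi(1)$ takes a prescribed value other than $2$, or $\varphi(2)$ takes a prescribed value other than $1$. So there are at most two maps.
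\end{proof}

\begin{proof}[Proof of Proposition \ref{p:T}]
If $W$ has no splitting, then all triples are special, and $T\leqslant3$ by Lemma \ref{l:special}.

Suppose that $W$ has neither a special factor nor two equal adjacent letters. Then all triples are ordinary, and each splitting comes from at most one of them. Again $T\leqslant3$.

In the remaining case, the splitting is unique. Indeed, a splitting must cut between any two equal adjacent letters, and in the middle of any factor $\alpha\beta\alpha\beta$. A factor $\alpha\alpha\beta\beta$ is impossible, since it would require two cuts at distance two. So every special factor is centered at a cut that is not double. If $\delta\leqslant1$, then Lemmas \ref{l:special} and \ref{l:ordinary} give $T\leqslant(3-\delta)+(1+\delta)=4$.

Finally, let two cuts be double, of colors $\alpha\ne\beta$. Then the two letters on one side of the third cut are those other than $\alpha$, and the two letters on its other side are those other than $\beta$. So there are no special factors, and $T\leqslant4$ by Lemma \ref{l:ordinary}.
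\end{proof}

\subsection{The proof of Theorem \ref{th:four}}\label{ss:four}
By Lemmas \ref{l:trinomial} and \ref{l:perturb} and Proposition \ref{p:dense}, the $f$-vector of a four-dimensional resultant polytope is bounded by that of a generic family of three trinomials. By Propositions \ref{p:fvector} and \ref{p:T}, the latter is at most $22\cdot(1,3,3,1)=(22,66,66,22)$.

This vector is attained by \cite{DEF}. Here is an example that can be checked by hand. In the lattice $\Z^3/\Z(1,1,1)$, consider the family
$$
(2e_1,e_2,e_3),\qquad(e_1,2e_2,e_3),\qquad(e_1,e_2,2e_3).
$$
It satisfies (G1). On the plane $x_1+x_2+x_3=0$, the system
$$
\max(2x_1-1,x_2,x_3),\quad\max(x_1,2x_2-1,x_3),\quad\max(x_1,x_2,2x_3-1)
$$
has the four roots $(0,0,0)$, $(-2,1,1)$, $(1,-2,1)$ and $(1,1,-2)$, all of simple type. Put $\eta_{ik}=\omega_{i,k+1}-\omega_{i,k+2}$, with indices modulo $3$. The hyperplanes $L_E$ of the four types are defined by the forms
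$$
h_0=\eta_{11}+\eta_{22}+\eta_{33},\qquad h_k=\eta_{1k}+\eta_{2k}+\eta_{3k}-4\eta_{kk}\quad(k=1,2,3).
$$
The linear relations among the $\eta_{ik}$ are generated by $\eta_{i1}+\eta_{i2}+\eta_{i3}=0$. Hence, up to a multiple, the only relation among the four forms is $4h_0+h_1+h_2+h_3=0$, and any three of them are independent.

By Lemma \ref{l:stable}, every nearby rational generic family has $T\geqslant4$. By Propositions \ref{p:fvector} and \ref{p:T}, its resultant polytope has the $f$-vector $(22,66,66,22)$. $\hfill\square$

\end{document}
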